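\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\rtwo}{\mathbf R^2}

\begin{document}
\title{On the absence of Type I blow-up for the 2D Boussinesq system\\ with $\al+\be\geq 1$ or $\be\geq 1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study large solutions of the two-dimensional Boussinesq system with viscosity $\La^\al$ and thermal diffusion $\La^\be$. We prove that if $\al+\be\ge1$ or $\be\ge1/2$, then no singularity satisfies the Type I bound $\|\nabla u(t)\|_{L^\infty}\le C/(T-t)$. In particular, self-similar blow-up is impossible. The result covers the whole critical line $\al+\be=1$ with no smallness assumption. It also covers a supercritical region, including the system without viscosity.

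At the scale-invariant exponent $\be=1/2$, a singularity must exceed the Type I rate by a doubly logarithmic factor, up to a triple logarithm. In the other cases it must exceed it by an explicit power. We do not prove global regularity in these ranges.
\end{abstract}

\noindent{\bf Key words.} Boussinesq equations, fractional dissipation, Type I singularity, blow-up rate.

\noindent{\bf AMS subject classifications.} 35Q35, 35B44, 35B65, 76B03.

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{BQ}
\left\{
\begin{array}{l}
\p_tu+u\cdot\nabla u+\nu\La^\al u=-\nabla P+\theta\mathbf e_2,\qquad \nabla\cdot u=0,\\
\p_t\theta+u\cdot\nabla\theta+\kappa\La^\be\theta=0,\\
u(x,0)=u_0(x),\quad \theta(x,0)=\theta_0(x),\qquad x\in\rtwo,
\end{array}\right.
\end{equation}
for a velocity $u$, a pressure $P$ and a temperature $\theta$. Here $\La=\sqrt{-\De}$, $\al,\be\in(0,1)$, $\kappa>0$ and $\nu\ge0$. The case $\nu=0$ is the Euler--Boussinesq system.

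The basic question is how much dissipation keeps smooth solutions smooth. A Laplacian in either equation is enough \cite{Ch,HL}, and Hmidi, Keraani and Rousset showed that $\La$ in either equation is enough \cite{HKR1,HKR2}. It has since become customary to call $\al+\be=1$ the critical line, and to expect global regularity on and above it.

Progress on the critical line has come from the side of strong viscosity. Jiu, Miao, Wu and Zhang \cite{JMWZ} treated $\al>0.9132\ldots$, Stefanov and Wu \cite{SW} treated $\al>0.7981\ldots$, and Wu, Xu, Xue and Ye \cite{WXXY} treated $\al>10/13$. The range $\al>2/3$ is the subject of Hadadifard and Stefanov \cite{HS}, which is our starting point. See also \cite{SWXY1}, where this range is obtained for small temperature. The widest large-data range we know in the literature is that of Li, Wu, Xu and Ye \cite{LWXY},
\[
\al>\frac{\sqrt{57}-5}{4}\approx0.637 .
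\]
For subcritical exponents we refer to \cite{CV,SWXY1,SWXY2}. These papers give no large-data result on the critical line when $0<\al\le1/2$.

Without dissipation, singularities do form. Chen and Hou \cite{CH} constructed a nearly self-similar one from smooth data in the presence of a boundary. Cascades driven by a force appear in \cite{CLM}; see also the announcement in \cite{ABC}. A self-similar singularity at time $T$, with a Lipschitz profile, is of \emph{Type I}:
\begin{equation}\label{typeI}
\|\nabla u(t)\|_{L^\infty}\le \frac{K}{T-t}\qquad\text{for some }K<\infty .
\end{equation}
The usual continuation criterion excludes \eqref{typeI} only for small $K$. Excluding it for every $K$ is a natural first step in a critical problem. For the axisymmetric Navier--Stokes equations the corresponding step was taken in \cite{CSTY,KNSS}. Here we take it for \eqref{BQ}, on the entire critical line and in a region below it.

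\subsection{Main results}

Throughout, $u_0,\theta_0\in H^s(\rtwo)$ with $s\ge4$ and $\nabla\cdot u_0=0$. We write $(u,\theta)\in C([0,T);H^s)$ for the maximal solution and $\om=\p_1u_2-\p_2u_1$ for its vorticity.

\begin{theorem}\label{theo:1}
Assume either that $\al+\be\ge1$ and $\nu>0$, or that $\be\ge1/2$ and $\nu\ge0$. If $T<\infty$, then
\[
\limsup_{t\to T}\,(T-t)\|\nabla u(t)\|_{L^\infty}=\infty .
\]
\end{theorem}

This rules out self-similar and discretely self-similar singularities with Lipschitz profiles, whatever their scaling exponent and amplitude. If $\al+\be\ge1$ and $\be<1/2$, then $\al>1/2$. Hence Theorem \ref{theo:1} follows from the next result.

\begin{theorem}\label{theo:2}
Suppose that $T<\infty$, and put $\tau=T-t$.
\begin{enumerate}
\item[(a)] If $\be=1/2$ and $\nu\ge0$, then
\[
\limsup_{t\to T}\ \tau\,\|\nabla u(t)\|_{L^\infty}\,\frac{\log\log\log(1/\tau)}{\log\log(1/\tau)}\ \ge\ \frac15 .
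\]
\item[(b)] If $\be>1/2$ and $\nu\ge0$, then $\limsup_{t\to T}\tau^p\|\om(t)\|_{L^\infty}=\infty$ for every $p<\be/(1-\be)$.
\item[(c)] If $\al>1/2$, $\al+\be\ge1$ and $\nu>0$, then $\limsup_{t\to T}\tau^p\|\om(t)\|_{L^\infty}=\infty$ for every $p<p_*$. Here $p_*=\al/(2-3\al)$ if $\al<2/3$, and $p_*=\infty$ otherwise.
\end{enumerate}
\end{theorem}

On the critical line, the exponent is $(1-\al)/\al$ for $\al<1/2$ and $\al/(2-3\al)$ for $1/2<\al<2/3$. It becomes infinite at the endpoint $\al=0$ of \cite{HKR2} and at the threshold $\al=2/3$ of \cite{HS}. It drops to the Type I value $1$ only at $\al=\be=1/2$. That is the case of part (a), which is the main point of the paper. The constant $1/5$ does not depend on the data or on $\nu,\kappa$.

\medskip
\noindent{\bf Note:} These theorems are necessary conditions for blow-up. They fall short of the two main open problems: global regularity for large data on the whole critical line, and the existence of singularities when $\be\ge1/2$ and $\al+\be<1$. We do not claim that the rates are attained.

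\subsection{Some initial reductions}

The positive values of $\kappa$ and $\nu$ affect only the constants below, so we take $\kappa=1$ and $\nu\in\{0,1\}$. We assume $T<\infty$ and set
\[
a=1+\|\theta_0\|_{L^2}+\|\theta_0\|_{L^\infty},\qquad S(t)=\|\nabla u(t)\|_{L^\infty},\qquad L(t)=\|u(t)\|_{L^2}+\|\om(t)\|_{L^\infty},
\]
where $|\nabla u|$ is the operator norm. The maximum principle and the energy inequality give
\begin{equation}\label{basic}
\|\theta(t)\|_{L^m}\le a\quad(2\le m\le\infty),\qquad \|u(t)\|_{L^2}\le\|u_0\|_{L^2}+aT .
\end{equation}

\subsection{Change of variables: the vorticity and its damped parts}

With $D_t=\p_t+u\cdot\nabla$, the vorticity satisfies
\begin{equation}\label{vort}
(D_t+\nu\La^\al)\om=\p_1\theta,\qquad\text{so}\qquad \|\om(t)\|_{L^\infty}\le\|\om(t_0)\|_{L^\infty}+\int_{t_0}^t\|\nabla\theta\|_{L^\infty}\,dt' .
\end{equation}
Parts (a) and (b) use this equation directly. For part (c) we write $\om=\om_1+\om_2+\om_3$, where
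\begin{equation}\label{split}
(D_t+\La^\al+\la)\om_1=\p_1\theta,\qquad (D_t+\La^\al+\la)\om_2=\la\om_1,\qquad (D_t+\La^\al)\om_3=\la\om_2 .
\end{equation}
Here $\om_1(t_0)=\om_2(t_0)=0$, and the damping $\la(t)$ is slightly larger than $L(t)$. Each damped equation gains $\al$ derivatives at high frequency. The splitting thus plays the role of the successive changes of variables in \cite{HKR1,HS,LWXY}.

\subsection{Regularity criteria for the Boussinesq system}

We use a weighted form of the standard criteria; compare \cite{CN}.

\begin{proposition}\label{prop:crit}
Let $\mu\ge1$ be a nondecreasing $C^1$ function with $\|\nabla\theta\|_{L^\infty}\le\mu^2$ on $[t_0,t]$. Then $X=\|u\|_{H^s}+\mu^{-1}\|\theta\|_{H^s}$ satisfies
\begin{equation}\label{X}
X(t)\le X(t_0)\exp\Big(C\int_{t_0}^t(S+\mu)\,dt'\Big).
\end{equation}
Moreover, $T<\infty$ implies that $\int_0^TS\,dt=\infty$ and that $\|\om\|_{L^\infty}+\|\nabla\theta\|_{L^\infty}$ is unbounded.
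\end{proposition}

\begin{proof}
The Kato--Ponce inequality gives
\[
\tfrac{d}{dt}\|u\|_{H^s}\le CS\|u\|_{H^s}+\|\theta\|_{H^s},\qquad
\tfrac{d}{dt}\|\theta\|_{H^s}\le CS\|\theta\|_{H^s}+C\|\nabla\theta\|_{L^\infty}\|u\|_{H^s}.
\]
Hence $X'\le C(S+\mu)X$, which is \eqref{X}. If $S$ is integrable, then $\|\nabla\theta\|_{L^\infty}\le\|\nabla\theta_0\|_{L^\infty}e^{\int S}$ is bounded, and so is $X$. If $\om$ and $\nabla\theta$ are bounded, then $X$ is bounded by Gronwall's lemma and the logarithmic inequality
\begin{equation}\label{log}
S\le C\big(1+\|u\|_{L^2}+\|\om\|_{L^\infty}\log(e+\|u\|_{H^s})\big).
\end{equation}
In either case the solution extends past $T$.
\end{proof}

\subsection{Strategy of the proof and the organization of the paper}

Suppose that $\be=1/2$ and that \eqref{typeI} holds. Then $\theta$ has no structure below the length $\tau^2$, and $|\nabla\theta|\lesssim\tau^{-2}$. Inserting this in \eqref{vort} gives $|\om|\lesssim\tau^{-1}$, which is no gain. A gain would follow from H\"older continuity of $\theta$. The standard route to that \cite{Si} needs $u\in L^\infty_tC^{1/2}_x$, which \eqref{typeI} does not provide, and supercritical drifts can destroy continuity \cite{SVZ}.

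The extra information is that the force in \eqref{vort} is the derivative of a bounded function. It creates vorticity at small scales, and the flow can move that vorticity to larger scales only at the rate $K/\tau$. Consequently, the strain at distance $r\gg\tau^2$ is smaller than $\tau^{-1}$ by a factor $(\tau^2/r)^\de$, with $\de\sim1/K$. This strain may still be much faster than the diffusion at that scale, but it is too slow to act in the remaining time. A shrinking modulus of continuity then shows that $\theta$ oscillates little at the scale $\tau^2$, and this breaks the criticality.

Section \ref{sec:2} collects the tools. Section \ref{sec:3} proves the three parts of Theorem \ref{theo:2}. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:2}

\subsection{Function spaces}

Let $\De_j$, $j\ge-1$, be the inhomogeneous Littlewood--Paley operators, with $\De_j$ localizing to $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge0$; see \cite{BCD}. For $0\le\ga\le1/2$ we write
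\[
[f]_\ga=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\ga}.
\]
We measure the strain at distance $r$ by $w(r,t)=r^{-1}\sup_{|x-y|=r}|u(x,t)-u(y,t)|$, so that $w\le S$. The Biot--Savart law and Bernstein's inequality give
\begin{equation}\label{w}
w(r,t)\le C\|u\|_{L^2}+C\sum_{j\ge0}\min\{1,(2^jr)^{-1}\}\|\De_j\om\|_{L^\infty},\qquad
S\le C\|u\|_{L^2}+C\sum_{j\ge0}\|\De_j\om\|_{L^\infty}.
\end{equation}

\subsection{Commutator estimates and lower bounds for the dissipation}

The next two lemmas are of a standard type. We prove them in the Appendix because we need to know how their constants behave.

\begin{lemma}\label{le:com}
For $2\le m\le\infty$ and $j\ge-1$,
\[
\|[\De_j,u\cdot\nabla]f\|_{L^m}\le CL(j+2)\sum_{k\ge-1}2^{-|j-k|}\|\De_kf\|_{L^m}.
\]
\end{lemma}

The second lemma is the nonlinear maximum principle of Constantin and Vicol \cite{CV}. For (i) compare \cite{CTV}, and for (iii) compare \cite{WZ}.

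\begin{lemma}\label{le:low}
For $0<\sigma<1$ there is $c_0=c_0(\sigma)>0$ with the following properties. Let $f\in C_b^2(\rtwo)$, $0\le\ga\le1/2$ and $[f]_\ga\le H$.
\begin{enumerate}
\item[(i)] If $f(x)-f(y)=Hr^\ga$ with $r=|x-y|>0$, then $\La^\sigma f(x)-\La^\sigma f(y)\ge c_0Hr^{\ga-\sigma}$.
\item[(ii)] If $|e|=1$ and $\p_ef(x)=g=\|\nabla f\|_{L^\infty}>0$, then $\La^\sigma\p_ef(x)\ge c_0\,g\,(g/H)^{\sigma/(1-\ga)}$.
\item[(iii)] If $\widehat f$ is supported in $2^{j-1}\le|\xi|\le2^{j+1}$ and $f(x)=\|f\|_{L^\infty}$, then $\La^\sigma f(x)\ge c_02^{j\sigma}f(x)$.
\end{enumerate}
\end{lemma}

Suppose that $(D_t+\La^\sigma+\la(t))f=h$ with $\la\ge0$, and put $f_j(t)=\|\De_jf\|_{L^m}$. Then, for almost every $t$,
\begin{equation}\label{dyad}
f_j'+(c_j+\la)f_j\le\|\De_jh\|_{L^m}+CL(j+2)\sum_{k\ge-1}2^{-|j-k|}f_k ,
\end{equation}
where $c_{-1}=0$ and $c_j=c2^{j\sigma}$ for $j\ge0$. For $m=\infty$ this follows from Lemmas \ref{le:com} and \ref{le:low}(iii). For $2\le m<\infty$ we replace the latter by the generalized Bernstein inequality of \cite{CMZ}:
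\[
\int(\La^\sigma\De_jf)\,|\De_jf|^{m-2}\De_jf\,dx\ge c(m,\sigma)2^{j\sigma}\|\De_jf\|_{L^m}^m,\qquad j\ge0 .
\]

\subsection{Some basic inequalities}

From now on $c_0=c_0(\be)$. The first estimate uses a time-dependent modulus of continuity, as in \cite{KNV,Ki}, with a small H\"older exponent, as in \cite{CTV}.

\begin{lemma}\label{le:hol}
Let $0<\ga\le1/2$. Let $\rho>0$ be a nonincreasing $C^1$ function on $[t_0,t_1]\subset[0,T)$ with $\rho(t_0)\|\nabla\theta(t_0)\|_{L^\infty}\le a$. Suppose that
\begin{equation}\label{cond}
\ga\,w(r,t)<c_0r^{-\be}+\ga\frac{|\rho'(t)|}{\rho(t)}\qquad\text{for }t_0\le t\le t_1,\quad 0<r\le\rho(t).
\end{equation}
Then $[\theta(t)]_\ga\le3a\rho(t)^{-\ga}$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Let
\[
Q(x,y,t)=\frac{\theta(x,t)-\theta(y,t)}{3a}\Big(\frac{\rho(t)}{|x-y|}\Big)^{\ga}.
\]
Then $Q\le2/3$ at time $t_0$, and $Q\le2/3$ whenever $|x-y|\ge\rho(t)$. Also $Q\to0$ as $|x-y|\to0$ and as $x,y\to\infty$, uniformly on $[t_0,t_1]$.

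If the claim fails, there is therefore a first time at which $\sup Q=1$, and the supremum is attained at a pair with $0<r=|x-y|<\rho$. Move $x$ and $y$ along the flow of $u$. At this time $\frac d{dt}\log Q\ge0$. On the other hand, Lemma \ref{le:low}(i) gives
\[
\frac d{dt}\log Q\le-c_0r^{-\be}+\ga w(r,t)+\ga\frac{\rho'}{\rho}<0 . \qedhere
\]
\end{proof}

\begin{lemma}\label{le:grad}
Let $0\le\ga\le1/2$.
\begin{enumerate}
\item[(i)] If $[\theta]_\ga\le H$ and $S\le\Sigma$ on $[t_0,t]$, then
\[
\|\nabla\theta(t)\|_{L^\infty}\le\|\nabla\theta(t_0)\|_{L^\infty}+C(\be)H\Sigma^{(1-\ga)/\be}.
\]
\item[(ii)] If $[\theta]_\ga\le H$ and $L\le\Omega$ on $[0,t]$, with $\Omega\ge2$, then
\[
\|\nabla\theta(t)\|_{L^\infty}\le C+CH(\Omega\log^2\Omega)^{(1-\ga)/\be},
\]
where $C$ depends only on $\be$ and $\|\theta_0\|_{H^s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Differentiate the equation for $\theta$ and evaluate at a maximum. By Lemma \ref{le:low}(ii), $g=\|\nabla\theta\|_{L^\infty}$ satisfies
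\[
g'\le g\big(\Sigma-c_0(g/H)^{\be/(1-\ga)}\big)
\]
almost everywhere. The claim follows.

(ii) Let $G=a+\sup_{[0,t]}\|\nabla\theta\|_{L^\infty}$, so that $\|\De_k\theta\|_{L^\infty}\le C2^{-k}G$. We have $\sum_k2^{-|j-k|-k}\le C(j+2)2^{-j}$. Thus \eqref{dyad} gives, on $[0,t]$ and for $j\ge0$,
\[
\|\De_j\theta\|_{L^\infty}\le\|\De_j\theta_0\|_{L^\infty}+C\Omega(j+2)^22^{-j(1+\be)}G .
\]
Use this for $j>J$, and use $\|\De_j\theta\|_{L^\infty}\le CH2^{-j\ga}$ for $0\le j\le J$. Summing,
\[
G\le C+CH2^{J(1-\ga)}+C\Omega(J+2)^22^{-J\be}G .
\]
Choose $2^{J\be}\sim C_1\Omega\log^2\Omega$, with $C_1$ so large that the last term is at most $G/2$.
\end{proof}

The last estimate limits how fast the flow can move vorticity to large scales. Let $\mathcal T_{t,t'}$ be the solution operator of $(D_t+\nu\La^\al)f=0$ from time $t'$ to time $t\ge t'$. It is a contraction in $L^\infty$.

\begin{lemma}\label{le:prop}
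For $j\ge0$,
\[
\|\De_j\mathcal T_{t,t'}\p_1\theta(t')\|_{L^\infty}\le C\min\Big\{\|\nabla\theta(t')\|_{L^\infty},\ a\,2^j\exp\int_{t'}^tS\Big\}.
\]
\end{lemma}

\begin{proof}
The first bound is the maximum principle. For the second, let the vector field $W$ solve
\[
(D_t+\nu\La^\al)W=W\cdot\nabla u,\qquad W(t')=\theta(t')\mathbf e_1 .
\]
Since $\nabla\cdot u=0$, we have $\nabla\cdot(u\cdot\nabla W-W\cdot\nabla u)=u\cdot\nabla(\nabla\cdot W)$. Hence $\nabla\cdot W(t)=\mathcal T_{t,t'}\p_1\theta(t')$. The maximum principle gives $\|W(t)\|_{L^\infty}\le a\exp\int_{t'}^tS$, and Bernstein's inequality finishes the proof.
\end{proof}

\section{Bounds on $\theta$ and $\om$}\label{sec:3}

\subsection{The case $\be=1/2$}

Suppose that part (a) fails. Then there is $\tau_0<1$ such that
\[
S(t)\le\frac{K(\tau)}{\tau}\quad\text{for }0<\tau\le\tau_0,\qquad K(\tau)=\frac15\,\frac{\log\log(1/\tau)}{\log\log\log(1/\tau)},
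\]
and $K(\tau)$ is positive and decreasing on $(0,\tau_0]$. Put $t_0=T-\tau_0$.

Fix a very small $\tau_1$, and write $t_1=T-\tau_1$, $\ell=\log(1/\tau_1)$ and $K=K(\tau_1)$. Then $K$ is large and
\begin{equation}\label{SK}
S(t)\le K/\tau\qquad\text{on }[t_0,t_1].
\end{equation}
In this subsection, constants may depend on the solution and on $\tau_0$, \emph{but not on $\tau_1$}.

\subsubsection{Estimate for the strain}

Lemma \ref{le:grad}(i), with $\ga=0$ and $H=2a$, gives
\begin{equation}\label{g1}
\|\nabla\theta(t)\|_{L^\infty}\le CK^2\tau^{-2}\qquad\text{on }[t_0,t_1].
\end{equation}
Apply Duhamel's formula to \eqref{vort}, and use Lemma \ref{le:prop}. With $\sigma=T-t'$, we have $\exp\int_{t'}^tS\le(\sigma/\tau)^K$, so
\[
\|\De_j\om(t)\|_{L^\infty}\le C+C\int_\tau^{\tau_0}\min\{K^2\sigma^{-2},\ 2^j(\sigma/\tau)^K\}\,d\sigma .
\]
Let $\de=1/(2K+4)$, so that $(K+2)\de=1/2$. Since $\min\{A,B\}\le A^{1-\de}B^\de$, the integrand is at most $K^22^{j\de}\tau^{-K\de}\sigma^{-3/2}$. Therefore
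\[
\|\De_j\om(t)\|_{L^\infty}\le C+CK^2\tau^{-1}(2^j\tau^2)^\de .
\]
Summation in \eqref{w} costs a factor $C/\de$. We obtain, with $C_0\ge1$,
\begin{equation}\label{w1}
w(r,t)\le C_0\log\frac er+\frac{C_0K^3}{\tau}\Big(\frac{\tau^2}{r}\Big)^\de,\qquad 0<r\le1,\quad t_0\le t\le t_1 .
\end{equation}

\subsubsection{H\"older estimate for $\theta$}

Choose $\tau_0'\le\tau_0$ so that $C_0\log(e/\tau^2)\le1/(4\tau)$ for $\tau\le\tau_0'$, and put $t_0'=T-\tau_0'$. Choose $\rho_0\in(0,1]$ so that $\rho_0\|\nabla\theta(t_0')\|_{L^\infty}\le a$. Neither choice depends on $\tau_1$, and we may assume $\tau_1<\tau_0'$. Set
\[
\rho(t)=\rho_0\tau,\qquad Z=(4C_0K^3)^{1/\de},\qquad \ga=\frac{c_0}{2K\sqrt Z}.
\]
Then $\ga\le1/2$, because $K$ is large. We verify \eqref{cond} on $[t_0',t_1]$, noting that $|\rho'|/\rho=1/\tau$.
\begin{itemize}
\item If $Z\tau^2\le r\le\rho(t)$, then \eqref{w1} gives $w(r,t)\le1/(2\tau)<|\rho'|/\rho$.
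\item If $r\le Z\tau^2$, then \eqref{SK} gives $\ga w(r,t)\le\ga K/\tau=c_0/(2\sqrt Z\,\tau)<c_0r^{-1/2}$.
\end{itemize}
Lemma \ref{le:hol} now yields
\begin{equation}\label{h1}
[\theta(t)]_\ga\le3a(\rho_0\tau)^{-\ga}\le C\tau^{-\ga}\qquad\text{on }[t_0',t_1].
\end{equation}
The exponent is small, but we know how small. For large $K$,
\[
\log\frac1\ga=\log\frac{2K}{c_0}+(K+2)\log(4C_0K^3)\le4K\log K\le\frac45\log\ell .
\]
Hence $\ga\ge\ell^{-4/5}$, and
\begin{equation}\label{gain}
\tau_1^\ga\le\exp(-\ell^{1/5}).
\end{equation}

\subsubsection{Conclusion}

Apply Lemma \ref{le:grad}(i) again, this time with \eqref{h1}. On $[t_0',t_1]$ we get
\[
\|\nabla\theta(t)\|_{L^\infty}\le C+C\tau^{-\ga}(K/\tau)^{2-2\ga}\le CK^2\tau^{-2+\ga}.
\]
By \eqref{vort} and \eqref{gain},
\[
\|\om(t_1)\|_{L^\infty}\le CK^2\tau_1^{-1}\exp(-\ell^{1/5}).
\]
By \eqref{g1}, we may use \eqref{X} with $\mu=CK/\tau$. This gives $\log(e+\|u(t_1)\|_{H^s})\le CK\ell$. Since $K\le\ell$, inequality \eqref{log} shows that
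\[
S(T-\tau_1)\le C+\frac{C}{\tau_1}\,\ell^4\exp(-\ell^{1/5}),\qquad \ell=\log\frac1{\tau_1}.
\]
This holds for all small $\tau_1$, and the right side is integrable in $\tau_1$ near $0$. That contradicts Proposition \ref{prop:crit} and proves part (a). \qed

\subsection{The case $\be>1/2$}

This case is a short consequence of the gradient bound. Suppose that $\|\om(t)\|_{L^\infty}\le C\tau^{-p}$ with $0<p\le p_0<\be/(1-\be)$, and define
\[
2\eta=1-p_0\,\frac{1-\be}{\be}>0 .
\]
Then $p/\be\le1+p-2\eta$. Lemma \ref{le:grad}(ii), with $\ga=0$, gives
\[
\|\nabla\theta(t)\|_{L^\infty}\le C\tau^{-1-p+\eta}.
\]
If $p<\eta$, then $\om$ is bounded by \eqref{vort}. If $p\geq\eta$, then \eqref{vort} gives the original bound with $p$ replaced by $p-\eta/2$.

After finitely many steps, $\om$ is bounded. So is $\nabla\theta$, by Lemma \ref{le:grad}(ii). This contradicts Proposition \ref{prop:crit} and proves part (b). \qed

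\subsection{The case $\al>1/2$}

Now $\nu=1$ and $\be\ge1-\al$. Note that $p_*>1$.

\begin{proposition}\label{prop:imp}
Let $1\le p_0<p_*$. There is $\eta'>0$ such that, for every $p\in[1,p_0]$,
\[
\|\om(t)\|_{L^\infty}\le C\tau^{-p}\quad\Longrightarrow\quad S(t)\le C'\tau^{-p+\eta'} .
\]
\end{proposition}

Since $|\om|\le2S$, the proposition lets us replace $p$ by $\max\{1,p-\eta'\}$. After finitely many steps $p=1$, and one more application shows that $S$ is integrable. Part (c) then follows from Proposition \ref{prop:crit}. It remains to prove Proposition \ref{prop:imp}.

We first fix the parameters. The condition $p<p_*$ says exactly that $p(\frac1\al-\frac12)-\frac12<p$. So there are $\varepsilon,\eta\in(0,1)$ such that
\begin{equation}\label{eta}
(p+\varepsilon)\Big(\frac1\al-\frac12\Big)-\frac12\le p-\eta\qquad\text{for all }p\in[1,p_0].
\end{equation}
Next, fix $q>2/\be$ so large that, for all such $p$,
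\begin{equation}\label{q}
\frac{p-\eta}{\be-2/q}\le\frac{p-\eta/2}{\be},\qquad \frac{2(p+1)}{q\al}\le\frac\eta2 .
\end{equation}
We use the splitting \eqref{split} with $\la(t)=\tau^{-p-\varepsilon}$ and with $t_0$ close to $T$. In particular, $\tau<1/2$ and $\la\ge2$ on $[t_0,T)$.

\subsubsection{Estimates for $\om_1$ and $\om_2$}

Let $d_j=2^{j\al}+\la$. We claim that, if $t_0$ is close enough to $T$, then
\begin{equation}\label{o12}
\|\De_j\om_n(t)\|_{L^m}\le C_m\,\la^{n-1}2^jd_j^{-n},\qquad n=1,2,\quad m\in\{q,\infty\},\quad j\ge-1,
\end{equation}
where $C_m$ depends only on $a$, $\al$ and $m$.

Fix $n$ and write $b_j=\la^{n-1}2^jd_j^{-n}$. For $k\le j$ we have $d_j\le2^{\al(j-k)}d_k$. We also have $\sum_{k>j}d_k^{-n}\le Cd_j^{-n}\log d_j$. Since $n\al<2$, these two facts give
\[
\sum_k2^{-|j-k|}b_k\le Cb_j\log d_j .
\]
Furthermore, $j+2\le C\log d_j$, $L\le C\tau^{-p}$ and $d_j\ge\tau^{-p-\varepsilon}$. It follows that
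\[
L(j+2)\log d_j=o(d_j),\qquad |b_j'|/b_j\le C/\tau=o(d_j)
\]
as $t\to T$, uniformly in $j$.

Let $h$ be the right side of the equation for $\om_n$. Then $\|\De_jh\|_{L^m}\le Bd_jb_j$, with $B=B(a,\al,m)$. For $n=1$ this follows from \eqref{basic}. For $n=2$ it follows from \eqref{o12} with $n=1$.

Put $z_j=\|\De_j\om_n\|_{L^m}/b_j$. For $t_1<T$, let $Y=\sup_j\sup_{[t_0,t_1]}z_j$, which is finite because $\om_n\in C([t_0,t_1];H^{s-1})$. If $t_0$ is close to $T$, then \eqref{dyad} gives
\[
z_j'+cd_jz_j\le d_j\Big(B+\frac c2Y\Big),\qquad z_j(t_0)=0,
\]
with $c=c(\al,m)>0$. Hence $Y\le B/c+Y/2$, and \eqref{o12} follows.

\subsubsection{$L^q$ estimate for $\om_3$}

Write $\la\om_2=h_0+\La^\al v$, where
\[
h_0=\la\De_{-1}\om_2,\qquad v=\sum_{j\ge0}v_j,\qquad v_j=\la\La^{-\al}\De_j\om_2 .
\]
By \eqref{o12}, $\|h_0\|_{L^q}\le C$. Let $\de_zf=f(\cdot+z)-f$. The characterization of Besov norms by differences \cite{BCD} gives
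\[
V:=\int\frac{\|\de_zv\|_{L^q}^2}{|z|^{2+\al}}\,dz\le C\sum_{j\ge0}2^{j\al}\|v_j\|_{L^q}^2
\le C\la^4\sum_{j\ge0}\frac{2^{j(2-\al)}}{d_j^4}\le C\la^{2/\al-1}.
\]
In the last step we used $2-\al<4\al$.

Test the equation for $\om_3$ with $\Phi=|\om_3|^{q-2}\om_3$. We have $\de_z\Phi=\psi\,\de_z\om_3$, where
\[
0\le\psi\le(q-1)\big(|\om_3(x)|^{q-2}+|\om_3(x+z)|^{q-2}\big).
\]
Therefore $(\de_zv-\de_z\om_3)\,\de_z\Phi\le\frac14\psi|\de_zv|^2$. By symmetrization and H\"older's inequality,
\[
\int\Phi\,\La^\al(v-\om_3)\,dx=C_\al\iint\frac{(\de_zv-\de_z\om_3)\,\de_z\Phi}{|z|^{2+\al}}\,dx\,dz\le CV\|\om_3\|_{L^q}^{q-2}.
\]
Thus $\frac d{dt}\|\om_3\|_{L^q}^2\le CV+C\|\om_3\|_{L^q}$. Integrating and using \eqref{eta}, we find that
\begin{equation}\label{o3}
\|\om_3(t)\|_{L^q}\le C\tau^{-p+\eta}.
\end{equation}
Together, \eqref{o12}, \eqref{o3} and Bernstein's inequality give
\begin{equation}\label{low}
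\|\De_j\om(t)\|_{L^\infty}\le2C_\infty2^{j(1-\al)}+C2^{2j/q}\tau^{-p+\eta}.
\end{equation}

\subsubsection{H\"older estimate for $\theta$}

Insert \eqref{low} into \eqref{w}, and use $1-\al\le\be$. For $r\le1$,
\[
w(r,t)\le C_*r^{-\be}+C\tau^{-p+\eta}r^{-2/q},
\]
where $C_*$ depends only on $a$ and $\al$. Let
\[
\rho(t)=\rho_0\,\tau^{(p-\eta)/(\be-2/q)}.
\]
If $\rho_0$ is small enough, then $w(r,t)\le(C_*+1)r^{-\be}$ for $r\le\rho(t)$, and $\rho(t_0)\|\nabla\theta(t_0)\|_{L^\infty}\le a$. So Lemma \ref{le:hol} applies with
\[
\ga=\min\Big\{\frac{1-\al}2,\ \frac{c_0}{2(C_*+1)}\Big\}.
\]
This exponent does not depend on $p$. By \eqref{q}, for $t\geq t_0$,
\[
\sup_{[0,t]}\,[\theta]_\ga\le H:=C\tau^{-\ga(p-\eta/2)/\be}.
\]
Put $N=(\tau^{-p}\log^2(1/\tau))^{1/\be}$. Lemma \ref{le:grad}(ii) gives
\[
\sup_{[0,t]}\|\De_j\theta\|_{L^\infty}\le CH\min\{2^{-j\ga},\ N^{1-\ga}2^{-j}\},\qquad j\ge0 .
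\]
Since $\ga<1-\al\le\be<1$, it follows that
\begin{equation}\label{thsum}
\sum_{j\ge0}2^{j(1-\al)}\sup_{[0,t]}\|\De_j\theta\|_{L^\infty}\le CHN^{1-\al-\ga}\le C\tau^{-p+\ga\eta/2}\log^2\frac1\tau .
\end{equation}

\subsubsection{Conclusion}

Let $\varepsilon'=2\al-1\in(0,1)$, and choose $J\geq0$ with $2^{J\al}\sim\tau^{-p-\varepsilon'}$. Since $p\ge1$, we have $(p+\varepsilon')(1-\al)/\al\le p-\varepsilon'$. Hence \eqref{low} and \eqref{q} give
\[
\sum_{0\le j\le J}\|\De_j\om(t)\|_{L^\infty}\le C\tau^{-p+\varepsilon'}+C\tau^{-p+\eta/2}.
\]
For $j>J$, apply \eqref{dyad} to \eqref{vort} on $[0,t]$, using $\|\De_k\om\|_{L^\infty}\le CL$. This gives
\[
\|\De_j\om(t)\|_{L^\infty}\le\|\De_j\om(0)\|_{L^\infty}+C2^{j(1-\al)}\sup_{[0,t]}\|\De_j\theta\|_{L^\infty}+C(j+2)2^{-j\al}\tau^{-2p}.
\]
By \eqref{thsum}, the sum over $j>J$ is at most
\[
C+C\tau^{-p+\ga\eta/2}\log^2\frac1\tau+C\tau^{-p+\varepsilon'}\log\frac1\tau .
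\]
In view of \eqref{w}, Proposition \ref{prop:imp} holds with $\eta'=\min\{\ga\eta/4,\ \varepsilon'/2\}$. This completes the proof of Theorem \ref{theo:2}. \qed

\appendix
\section{Commutator estimates and lower bounds}

\subsection{Proof of Lemma \ref{le:com}}

For all $k\ge-1$ we have $\|\nabla\De_ku\|_{L^\infty}+2^k\|\De_ku\|_{L^\infty}\le CL$. Splitting the sum over $k$ at $j$ gives
\[
|u(x)-u(y)|\le CL\big((j+2)|x-y|+2^{-j}\big).
\]
We estimate the contribution of each $\De_kf$ separately.

If $k\le j+4$, let $\chi_j$ be the kernel of $\De_j$. Then
\[
[\De_j,u\cdot\nabla]\De_kf(x)=\int\chi_j(x-y)\,(u(y)-u(x))\cdot\nabla\De_kf(y)\,dy .
\]
By Young's inequality, its $L^m$ norm is at most $CL(j+2)2^{k-j}\|\De_kf\|_{L^m}$.

If $k>j+4$, then $\De_j\De_kf=0$. By incompressibility and the frequency supports, the commutator equals
\[
\nabla\cdot\De_j\Big(\sum_{|l-k|\le3}\De_lu\,\De_kf\Big).
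\]
Its $L^m$ norm is at most $CL2^{j-k}\|\De_kf\|_{L^m}$. Summing over $k$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{le:low}}

Recall that $\La^\sigma\phi(x)=C_\sigma\int(\phi(x)-\phi(x+z))|z|^{-2-\sigma}dz$. Let $0\le\chi\le1$ be a smooth function that vanishes for $|z|\le1$ and equals $1$ for $|z|\ge2$. Put $k_R(z)=\chi(z/R)|z|^{-2-\sigma}$, so that $\int k_R=c_1R^{-\sigma}$. If $\phi$ attains its maximum at $x$, then
\begin{equation}\label{A1}
\La^\sigma\phi(x)\ge C_\sigma\Big(c_1R^{-\sigma}\phi(x)-\int k_R(z)\phi(x+z)\,dz\Big).
\end{equation}
For every point $x'$ and every unit vector $e$, integration by parts gives
\begin{equation}\label{A2}
\Big|\int k_R(z)\,\p_ef(x'+z)\,dz\Big|=\Big|\int\p_ek_R(z)\,\big(f(x'+z)-f(x')\big)\,dz\Big|\le C_1HR^{\ga-1-\sigma}.
\end{equation}
The constant $C_1$ is uniform for $0\le\ga\le1/2$.

For (i), take $\phi=f-f(\cdot-h)$ with $h=x-y$. It attains its maximum $Hr^\ga$ at $x$. Since $\phi$ is an average of translates of $h\cdot\nabla f$, the integral in \eqref{A1} is at most $C_1rHR^{\ga-1-\sigma}$. Choose $R=r\max\{1,(2C_1/c_1)^2\}$.

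For (ii), take $\phi=\p_ef$ and choose $R^{1-\ga}=2C_1H/(c_1g)$. The resulting constant is uniform because $\sigma/(1-\ga)\le2$.

For (iii), write $f=\p_1F_1+\p_2F_2$ with $\|F_i\|_{L^\infty}\le C2^{-j}\|f\|_{L^\infty}$. Apply \eqref{A1} to $\phi=f$, and apply \eqref{A2} to $F_1,F_2$ with $\ga=0$. Then take $R$ to be a large multiple of $2^{-j}$. \qed

\end{document}
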